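\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{palatino}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cp}{\mathbf{CP}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\triv}{\mathbf{S}^3 \times \mathbf{S}^2}
\newcommand{\ntriv}{\mathbf{S}^3 \mathbin{\tilde{\times}} \mathbf{S}^2}
\newcommand{\sm}{\setminus}
\newcommand{\lra}{\longrightarrow}
\numberwithin{equation}{section}

\begin{document}

\title[Semi-free circle actions on $5$-manifolds]{Semi-free circle actions on
$5$-manifolds and the mapping cylinder of the orbit map}
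\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harvey, Kerin and Shankar determined the diffeomorphism type of a closed, simply
connected $5$-manifold carrying a semi-free circle action with fixed-point set
of codimension four. We give a short proof of their theorem, in which both the
second homology group and the spin condition are obtained from the exact
sequence of the mapping cylinder of the orbit map.
\end{abstract}

\maketitle

A circle action on a manifold $M$ is called \emph{semi-free} if it is free on the
complement of its fixed-point set $F$. When $F$ has codimension four, the orbit
space $M^* = M/S^1$ is itself a smooth manifold in a canonical way, and one may
ask how far the topology of $M$ is determined by that of $M^*$ and $F$. Actions
of this kind were studied by Levine \cite{Le} and by Church and Lamotke
\cite{CL}. For simply connected $5$-manifolds, where $F$ is a union of circles,
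the question was answered by Harvey, Kerin and Shankar \cite[Theorem A]{HKS}. The
purpose of this note is to give a simpler proof of their result. Below, $\ntriv$
is the non-trivial $\sph^3$-bundle over $\sph^2$, and a connected sum with no
summands means $\sph^5$.

\begin{main}[Harvey--Kerin--Shankar]
\label{T:main}
Suppose that $S^1$ acts smoothly and semi-freely on a closed, smooth, simply
connected $5$-manifold $M$, with fixed-point set consisting of $n \geqslant 1$
circles. Give $M^*$ its canonical smooth structure and put $k = b_2(M^*)$. Then
$M$ is spin precisely when $M^*$ is, and there is a diffeomorphism
\[
M \cong
\begin{cases}
\#_{j=1}^{n+k-1} (\triv), & \text{if $M^*$ is spin,} \\[2pt]
(\ntriv) \,\#\, \big(\#_{j=1}^{n+k-2} (\triv)\big), & \text{otherwise.}
\end{cases}
\]
\end{main}

By the classification of Smale \cite{Sm} and Barden \cite{Ba}, proving the
theorem amounts to finding $H_2(M)$ and deciding whether $w_2(M)$ vanishes. In
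\cite[Section 2]{HKS} this is done by removing the fixed points. After a
comparison of fundamental groups, cohomology is carried from $M^*$ to
$M^* \sm F$, then to $M \sm F$, and finally to $M$, by two Mayer--Vietoris
sequences and a Gysin sequence. The three steps are then repeated modulo $2$.
Since the middle step kills the Euler class, one must also tell that class apart
from $w_2(M^* \sm F)$, using the Hopf fibrations which link $F$.

We instead leave the fixed points in place and work with the orbit map
$\pi : M \to M^*$ itself. Its mapping cylinder gives the exact sequence
\[
0 \lra \Z^{n-1} \lra H_2(M) \stackrel{\pi_*}{\lra} H_2(M^*) \lra 0 ,
\]
which settles both questions at once. It shows that $H_2(M)$ is free of rank
$n+k-1$ and, because $\pi_*$ is onto, that $w_2(M) = \pi^* w_2(M^*)$ vanishes
only if $w_2(M^*)$ does. There is no need to compute the cohomology of either
complement, to examine the Euler class, or to know the fundamental group
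of $M^*$.

The tool is not new. The long exact sequence of Lemma \ref{L:gysin} is a form of
the classical Smith--Gysin sequence; see \cite[Chap.\ III, \S 10]{Br}, and
\cite{HS}, \cite{RS} for de Rham versions. We include its proof, which adapts
the usual derivation of the Gysin sequence from the Thom isomorphism. The
reduction to the Barden--Smale classification and the splitting of the tangent
bundle in Lemma \ref{L:w2} are as in \cite{HKS}, and the free case was treated
earlier by Duan and Liang \cite{DL}. What is contributed here is the observation
that, once there is a fixed point, this one sequence replaces the computations
described above. No result of \cite{HKS} is used, and its other theorems, on
equivariant classification and on $S^3$ actions, are not considered.

Section \ref{S:prelim} fixes notation and states the background results we
quote. Theorem \ref{T:main} is proved in Section \ref{S:proof}, and Section
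\ref{S:examples} illustrates the role of the fixed points with two examples.


\section{Notation and background}
\label{S:prelim}

Manifolds and actions are smooth, and homology has integer coefficients. The
image of a set $A \subseteq M$ under $\pi$ is written $A^*$, and $F$ is
identified with $F^*$. For a semi-free circle action,
$\pi : M \sm F \to M^* \sm F$ is a smooth principal $S^1$-bundle. If $M$ is
closed and $F$ has codimension four, then $M^*$ is a closed manifold, whose
\emph{canonical smooth structure} extends the quotient structure on $M^* \sm F$
\cite{CL}, \cite{Le}. No further property of this structure will be needed.

We use the Thom isomorphism \cite[Chap.\ 5, \S 7]{Sp} in its relative form, which
follows from the absolute form by the five lemma: if $D \to B$ is an oriented
$2$-disk bundle with boundary circle bundle $S$, and $A \subseteq B$, then
\[
H_j(D,\, S \cup D|_A) \cong H_{j-2}(B, A).
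\]

Finally, an orientable manifold is \emph{spin} when its second Stiefel--Whitney
class $w_2$ is zero. The torsion-free case of the classification of simply
connected $5$-manifolds reads as follows.

\begin{thm}[Smale \cite{Sm}, Barden \cite{Ba}]
\label{T:BS}
A closed, simply connected $5$-manifold $M$ with $H_2(M) \cong \Z^m$ is
diffeomorphic to $\#_{j=1}^{m} (\triv)$ if $w_2(M) = 0$, and to
$(\ntriv) \,\#\, (\#_{j=1}^{m-1} (\triv))$ if $w_2(M) \neq 0$.
\end{thm}


\section{Homology and spin structures of the \texorpdfstring{$5$}{5}-manifolds}
\label{S:proof}

Away from the fixed points, the mapping cylinder of $\pi$ is a disk bundle, while
over them it is the cylinder of a homeomorphism and contributes nothing. The
first lemma makes this precise.

\begin{lem}
\label{L:gysin}
For any semi-free circle action on a closed manifold $M$, there is an exact
sequence
\[
\cdots \lra H_{j+1}(M^*) \lra H_{j-1}(M^*, F) \lra H_j(M)
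\stackrel{\pi_*}{\lra} H_j(M^*) \lra H_{j-2}(M^*, F) \lra \cdots .
\]
\end{lem}

\begin{proof}
Let $C \supseteq M$ be the mapping cylinder of $\pi$, and let $C_A$ denote the
part of $C$ lying over $A \subseteq M^*$. The projection $C \to M^*$ is a
homotopy equivalence extending $\pi$. The sequence of the pair $(C, M)$ is
therefore the one required, provided that $H_j(C,M) \cong H_{j-2}(M^*, F)$.

Choose a closed, invariant tubular neighbourhood $N$ of $F$. Both $N$ and $N^*$
deformation retract radially onto $F$, so $\pi : N \to N^*$ is a homotopy
equivalence, and its mapping cylinder $C_{N^*}$ deformation retracts onto $N$.
Over $B = M^* \sm F$, the cylinder $C_B$ is the oriented $2$-disk bundle bounded
by the principal bundle $M \sm F$. Hence
\begin{align*}
H_j(C, M)
&\cong H_j(C,\, M \cup C_{N^*})
  && \text{($C_{N^*}$ deformation retracts onto $N$)} \\
&\cong H_j\big(C_B,\, (M \sm F) \cup C_{N^* \sm F}\big)
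  && \text{(excision of $C_F$)} \\
&\cong H_{j-2}(B,\, N^* \sm F)
  && \text{(Thom isomorphism)} \\
&\cong H_{j-2}(M^*, N^*) \cong H_{j-2}(M^*, F)
  && \text{(excision of $F$, and $N^* \simeq F$).} \qedhere
\end{align*}
\end{proof}

Although $\pi$ is not a submersion along $F$, this set is too small to be
detected by $w_2$.

\begin{lem}
\label{L:w2}
If, moreover, $F$ has codimension four, then $w_2(M) = \pi^* w_2(M^*)$.
\end{lem}

\begin{proof}
On $M \sm F$, the vector field generating the action has no zeros and spans the
kernel of $d\pi$, so $TM \cong \pi^* TM^* \oplus \R$ there. The two classes thus
have the same restriction to $M \sm F$. Restriction is injective in degree two,
since $H^2(M, M \sm F; \Z_2) = 0$ for a closed submanifold $F$ of codimension
greater than two.
\end{proof}

The theorem can now be read off from the lowest terms of the sequence.

\begin{proof}[Proof of Theorem \ref{T:main}]
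By Lemma \ref{L:gysin} with $j = 1$, the group $H_1(M^*)$ is a quotient of
$H_1(M) = 0$. The closed, connected $4$-manifold $M^*$ is therefore orientable,
and Poincar\'e duality and universal coefficients give $H_3(M^*) = 0$ and
$H_2(M^*) \cong \Z^k$. Since $F$ has $n \geqslant 1$ components, we also have
$H_0(M^*, F) = 0$ and $H_1(M^*, F) \cong \widetilde H_0(F) \cong \Z^{n-1}$. For
$j = 2$, Lemma \ref{L:gysin} thus reads
\begin{equation}
\label{E:ses}
0 \lra \Z^{n-1} \lra H_2(M) \stackrel{\pi_*}{\lra} H_2(M^*) \lra 0 ,
\end{equation}
so that $H_2(M) \cong \Z^{n+k-1}$.

As $H_1$ vanishes for both $M$ and $M^*$, each satisfies
$H^2(\,\cdot\,; \Z_2) = \Hom(H_2(\,\cdot\,), \Z_2)$. The surjectivity of $\pi_*$
in \eqref{E:ses} then makes $\pi^* : H^2(M^*; \Z_2) \to H^2(M; \Z_2)$ injective.
By Lemma \ref{L:w2}, $w_2(M) = 0$ if and only if $w_2(M^*) = 0$, and Theorem
\ref{T:BS} gives the diffeomorphism type of $M$.
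\end{proof}

\begin{rem}
The dimension of $M$ played no part in showing that $H_1(M^*) = 0$, that $\pi_*$
is onto in degree two, or that $w_2(M) = \pi^* w_2(M^*)$. Hence the spin
statement holds for every closed, connected manifold $M$ with $H_1(M) = 0$ and
every semi-free circle action on it whose fixed-point set is non-empty and of
codimension four.
\end{rem}


\section{Examples}
\label{S:examples}

The first example shows where the term $\Z^{n-1}$ in \eqref{E:ses} comes from,
and the second shows why a fixed point is needed.

\begin{example}[Two fixed circles]
Let $S^1$ act on $\triv \subseteq \C^2 \times (\C \times \R)$ by
\[
w \cdot \big((x,y),(z,t)\big) = \big((wx,y),(wz,t)\big).
\]
This action is semi-free and fixes the two circles given by $x = z = 0$ and
$t = \pm 1$. Since $b_2(\triv) = 1$, we have $k = 0$, and \eqref{E:ses} becomes
$H_1(M^*, F) \cong H_2(M)$. The sphere $\{(0,1)\} \times \sph^2$, which generates
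$H_2(M)$, is the preimage of an arc in $M^*$ joining the two circles, and this
arc generates $H_1(M^*, F)$.
\end{example}

\begin{example}[No fixed circles]
If the action is free, then $H_0(M^*, F) \cong \Z$, and for simply connected $M$
Lemma \ref{L:gysin} shows that $\pi_* : H_2(M) \to H_2(M^*)$ has cokernel $\Z$.
The map $\pi^*$ can then kill $w_2(M^*)$. This happens for the Hopf fibration
$\sph^5 \to \cp^2$, whose total space is spin although its base is not.
\end{example}


\end{document}
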